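\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dkol}{d_{\mathrm{Kol}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tK}{\widetilde K}
\newcommand{\hJ}{\widehat J}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Poi}{Poi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
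\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Limit laws for intrinsic volumes]{Limit laws for the intrinsic volumes of high dimensional convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The intrinsic volumes of a convex body $K\subset\R^n$, divided by their sum, form the law of a random variable $Z_K$. Kabluchko, Marynych and Prochno conjectured that $Z_K$ is asymptotically normal along sufficiently regular sequences of bodies. We prove this for bodies whose radii of curvature are of order $\sqrt n$ and whose rescaled shape operators are equicontinuous. The approximation holds in total variation, and gives the optimal Berry--Esseen rate $n^{-1/2}$ in the Lipschitz case. Equicontinuity cannot be dropped: normality fails for some smooth bodies whose principal curvatures agree up to a constant factor arbitrarily close to one. For general bodies, we show that the Alexandrov--Fenchel inequalities are asymptotically the only constraints on the law of $Z_K$. Hence, when the variance diverges, the possible limits are exactly the log-concave laws. Examples include ellipsoids, spectral Orlicz balls, and small or nearly round bodies without any smoothness.
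\end{abstract}

\maketitle

\section{Introduction}

\subsection{The intrinsic volume random variable}

Let $K\subset\R^n$ be a convex body, that is, a compact convex set with non-empty interior. Its intrinsic volumes $V_0(K),\ldots,V_n(K)$ are the coefficients in Steiner's formula
\begin{align*}
\vol(K+tB^n)=\sum_{j=0}^n\kappa_{n-j}V_j(K)\,t^{n-j},\qquad t\geq0,
\end{align*}
where $B^n$ is the Euclidean unit ball and $\kappa_n\equiv\vol(B^n)$. Up to normalization, they include the volume, the surface area and the mean width. Following \cite{LMNPT}, define the \emph{intrinsic volume random variable} $Z_K$ by
\begin{align}\label{def:Z}
\Prob(Z_K=j)=\frac{V_j(K)}{W(K)},\qquad W(K)\equiv\sum_{j=0}^nV_j(K),
\end{align}
and write $m_K\equiv\E Z_K$ and $\sigma_K^2\equiv\var(Z_K)$.

The variable $Z_K$ always concentrates: it has tails of Poisson type, and $\sigma_K^2\leq m_K\leq n$ \cite{LMNPT,AMM}. Concentration of this kind causes sharp phase transitions in the formulae of integral geometry \cite{LT}. Much less is known about the shape of the distribution. For convex \emph{cones}, the analogous variable is asymptotically normal whenever its variance diverges \cite{GNP,Kab}. For convex bodies, Kabluchko, Marynych and Prochno \cite[Conjecture 2.23]{KMP} conjectured that for every `sufficiently regular' sequence $K_n\subset\R^n$ there are numbers $t_n>0$ with
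\begin{align}\label{eq:conj}
(Z_{K_n}-m_{K_n})/t_n\to_d\cN(0,1).
\end{align}
They left the meaning of regularity open. Their evidence comes from $\ell_p$ balls, for which they derived explicit formulae. Such formulae exist for only a few families of bodies.

In this paper we prove (\ref{eq:conj}) under a regularity condition on the boundary, show that it fails just below this degree of regularity, and determine all the limits that can replace the normal law.

\subsection{Normal approximation and characterization of the limit laws}

\subsubsection{Normal approximation}
The natural length scale is $\sqrt n$. A ball with radius of this order has $\vol^{1/n}\asymp1$, and its variable (\ref{def:Z}) has mean and variance of order $n$. So let $K=\sqrt nD$, where the principal curvatures of $D$ lie in $[1/L,L]$ and the shape operator of $D$ has a concave modulus of continuity $\omega$. Our first main result (Theorem \ref{thm:clt} and Corollary \ref{cor:modulus}) gives
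\begin{align}\label{eq:intro_clt}
\dtv\big(Z_K,\cN_\Z(m_K,\sigma_K^2)\big)\lesssim_L\omega(n^{-1/2})+n^{-1/2},
\end{align}
where $\cN_\Z$ denotes a normal variable rounded to the nearest integer. No symmetry or product structure is assumed.

The proof adapts the method that Han, Sen and Shen \cite{HSS} used for likelihood ratio tests under convex constraints, which builds on \cite{Cha,GNP}. The squared distance to a convex set is differentiated through the metric projection, whose Jacobian is a contraction. This makes the Stein kernel of the squared distance concentrate, and the same Jacobian bounds the variance from below. No formula for the distribution is needed.

The connection with (\ref{def:Z}) is the identity of Hadwiger \cite{Had} and Vitale \cite{Vit}: for a standard Gaussian vector $\xi$,
\begin{align}\label{eq:vitale}
W(K)=\E\exp\Big(\tfrac12\big[\nm{\xi}^2-\dist^2(\xi,\sqrt{2\pi}K)\big]\Big).
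\end{align}
When $0\in K$, the bracket is the statistic studied in \cite{HSS}. Two new difficulties arise here. First, $Z_K$ is a lattice variable and not a smooth function of a random vector. We handle this with an exact discrete integration by parts formula, valid for every convex body (Proposition \ref{prop:stein}). Second, the underlying measure is the tilted one in (\ref{eq:vitale}), which is not Gaussian. Its semigroup depends on the curvature of $K$, and this is where regularity enters.

\subsubsection{Characterization of the limit laws}
By the Alexandrov--Fenchel inequalities, the sequence $V_j(K)/V_j(B^n)$ is log-concave. Our second main result (Theorem \ref{thm:realize}) is an approximate converse. If $p$ is a law on $\{0,\ldots,n\}$ with variance $\sigma^2$, and $p_j/V_j(B^n)$ is log-concave, then
\begin{align}\label{eq:intro_realize}
\dtv(Z_K,p)\lesssim\sigma^{-1/5}\quad\text{for some convex body }K\subset\R^n.
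\end{align}
It follows that the limits of $(Z_K-m_K)/\sigma_K$ as $\sigma_K\to\infty$ are precisely the standardized log-concave laws. The uniform and exponential laws, for instance, both occur. This is in sharp contrast with the situation for cones.

\subsection{Examples}
We treat three groups of examples.
\begin{enumerate}
\item Sublevel sets of smooth, strongly convex functions satisfy (\ref{eq:conj}) with explicit rates.
\item Small bodies and nearly round bodies satisfy (\ref{eq:conj}) with no smoothness assumption.
\item For every fixed $L>1$, there are smooth bodies $D_n$ with principal curvatures in $[1/L,L]$ such that $K_n=\sqrt nD_n$ violates (\ref{eq:conj}).
\end{enumerate}
Thus, for bodies with curvature bounded above and below, uniform $C^2$ regularity suffices for (\ref{eq:conj}) and uniform $C^{1,1}$ regularity does not.

\subsection{Related literature}
Concentration of conic intrinsic volumes was established in \cite{ALMT}. Goldstein, Nourdin and Peccati \cite{GNP} proved a central limit theorem for cones whose variance is comparable to their statistical dimension. They deconvolve a chi-squared mixture, and the resulting rate is logarithmic. Kabluchko \cite{Kab} recently removed the comparability assumption by a Wiener chaos analysis. Both arguments work under the standard Gaussian measure.

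For convex bodies, the closest work is by Garino and Nourdin \cite{GN}. They combine Stein's method with the Brascamp--Lieb inequality to obtain a normal approximation for the squared distance to $K$ under the tilted measure in (\ref{eq:vitale}). Our results concern $Z_K$ itself. We know of no earlier theorem giving (\ref{eq:conj}) for a general class of bodies at the scale $\sqrt n$.

The bound (\ref{eq:intro_realize}) is related to Blaschke's problem of describing all sequences of intrinsic volumes. The Alexandrov--Fenchel inequalities do not give an exact description, even for $n=3$; see \cite{SY}. Shephard \cite{She} showed that they do characterize the mixed volumes of two bodies that may \emph{both} be chosen freely. In (\ref{eq:intro_realize}) one of the two has to be the ball.

\subsection{Organization}
Section \ref{sec:prelim} gives background. The main results are stated in Section \ref{sec:theory}, and the examples and counter-examples in Section \ref{sec:examples}. Sections \ref{sec:proof_theory} and \ref{sec:proof_examples} contain the respective proofs. The appendix proves two preliminary lemmas.

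\subsection{Notation}
We write $\nm{\cdot}$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $\nm{\cdot}_F$ for the Frobenius norm. The Jacobian matrix of a map $b$ is $J_b$. The total variation and Kolmogorov distances are $\dtv$ and $\dkol$, and their arguments may be random variables or laws. The relation $a\lesssim_Lb$ means $a\leq Cb$ with $C$ depending only on $L$, and $\asymp_L$ means that both directions hold. Without a subscript the constant is absolute, unless we say otherwise. A log-concave sequence is always required to have an interval as its support. Finally, $\chi_k$ is the length of a standard Gaussian vector in $\R^k$.

\section{Preliminaries: metric projection and intrinsic volumes}\label{sec:prelim}

For a convex body $K$, let $\tK\equiv\sqrt{2\pi}K$, let $\Pi$ be the metric projection onto $\tK$, and put
\begin{align*}
N(x)\equiv x-\Pi(x),\qquad U(x)\equiv\tfrac12\nm{N(x)}^2,\qquad J\equiv J_\Pi.
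\end{align*}
The maps $\Pi$ and $N$ are $1$-Lipschitz, and $\nabla U=N$. Almost everywhere, $J$ is symmetric, its eigenvalues lie in $[0,1]$, and $JN=0$; see \cite[Section 2]{GNP} and \cite[Lemma 2.1]{HSS}. In this notation (\ref{eq:vitale}) reads
\begin{align}\label{eq:hadwiger}
W(K)=(2\pi)^{-n/2}\int_{\R^n}e^{-U(x)}\dd x=\int_{\R^n}e^{-\pi\dist^2(x,K)}\dd x.
\end{align}
Throughout, $X$ is a random vector with density proportional to $e^{-U}$.

Intrinsic volumes are translation invariant and continuous in the Hausdorff metric, and $V_j(zK)=z^jV_j(K)$ for $z>0$. See \cite{Sch} for these and the other classical facts that we use. For the ball,
\begin{align}\label{eq:ball}
\beta_j\equiv V_j(B^n)=\binom nj\frac{\kappa_n}{\kappa_{n-j}},\qquad\frac{(j+1)\beta_{j+1}}{\beta_j}=\sqrt{2\pi}\,\E\chi_{n-j}.
\end{align}

\begin{definition}
A law $p$ on $\{0,\ldots,n\}$ is \emph{admissible} if $(p_j/\beta_j)_j$ is log-concave.
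\end{definition}

The Alexandrov--Fenchel inequalities say that the law of $Z_K$ is admissible. For $\alpha\in(0,1)$ put
\begin{align*}
s_\alpha^2\equiv\Big(\frac1\alpha+\frac1{2(1-\alpha)}\Big)^{-1}.
\end{align*}
The next two lemmas collect standard facts; see Appendix \ref{sec:appendix}.

\begin{lemma}\label{lem:admissible}
\begin{enumerate}
\item If $p$ is admissible with mean $m$ and variance $\sigma^2$, then $(j!\,p_j)_j$ is log-concave, $\sigma^2\leq m$, and $\max_jp_j\lesssim1/\sigma$.
\item If $j/n\to\alpha\in(0,1)$, then $n\log(\beta_{j-1}\beta_{j+1}/\beta_j^2)\to-1/s_\alpha^2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:lc}
Let $Y_n$ be integer-valued with a log-concave law, let $x_n\in\R$ and $t_n\to\infty$, and put $f_n(x)\equiv t_n\Prob(Y_n=\lfloor x_n+t_nx\rfloor)$.
\begin{enumerate}
\item If $(Y_n-x_n)/t_n$ has a non-degenerate limit in distribution, then the limit has a log-concave density $f$, $f_n\to f$ a.e., and all moments converge.
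\item If $c_nf_n\to f$ a.e.\ for some constants $c_n$ and a probability density $f$, then $(Y_n-x_n)/t_n$ converges in distribution to the law with density $f$.
\end{enumerate}
\end{lemma}

\section{Theory}\label{sec:theory}

\subsection{Normal approximation for $Z_K$}

We first construct $Z_K$ jointly with $X$. Diagonalize $J(X)=\sum_i\lambda_ie_ie_i^\top$ measurably. Given $X$, let $\eta_1,\ldots,\eta_n$ be independent Bernoulli variables with means $\lambda_1,\ldots,\lambda_n$, and put
\begin{align*}
\hJ\equiv\sum_{i=1}^n\eta_ie_ie_i^\top,\qquad Z\equiv\tr\hJ.
\end{align*}
If $K$ is a polytope, then $\hJ=J(X)$ is an orthogonal projection, and $Z$ is the dimension of the smallest face of $\tK$ containing $\Pi(X)$. The following proposition is proved in Section \ref{pf:stein}.

\begin{proposition}\label{prop:stein}
Let $K$ be any convex body.
\begin{enumerate}
\item $Z$ has the law (\ref{def:Z}). Given $Z=j$, the variable $\nm{N(X)}$ is distributed as $\chi_{n-j}$.
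\item Let $b:\R^n\to\R^n$ be locally Lipschitz, with $b$ and $J_b$ of polynomial growth. Then for every $h:\Z\to\R$,
\begin{align}\label{eq:stein}
\E\Big[h(Z)\big(\dv b-\ip Nb\big)(X)\Big]=\E\Big[\big(h(Z)-h(Z-1)\big)\tr\big(\hJ J_b(X)\big)\Big].
\end{align}
\end{enumerate}
\end{proposition}

Part (1) is a form of Steiner's formula, cf.\ \cite{LMNPT}. Part (2) turns integration by parts in $X$ into a finite difference in $Z$, and so allows us to avoid deconvolution.

Suppose now that $\partial K$ is of class $C^2$, with outer unit normal $\nu$. The shape operator $S(p)$ is the differential of $\nu$ at $p\in\partial K$. We view it as a symmetric $n\times n$ matrix with $S(p)\nu(p)=0$. Its other $n-1$ eigenvalues are the principal curvatures.

\begin{definition}
Let $L\geq1$. A convex body $K\subset\R^n$ with $C^2$ boundary is \emph{$L$-pinched} if all its principal curvatures lie in $[1/(L\sqrt n),L/\sqrt n]$. Its \emph{curvature oscillation} is
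\begin{align*}
\eps(K)\equiv\sqrt n\sup_{p,q\in\partial K}\frac{\nm{S(p)-S(q)}}{1\vee\nm{p-q}}.
\end{align*}
\end{definition}

So $\eps(K)$ measures the relative change of curvature over unit distances, on a body whose diameter is of order $\sqrt n$. We can now state the normal approximation; the proof is in Section \ref{pf:clt}.

\begin{theorem}\label{thm:clt}
Let $K\subset\R^n$ be $L$-pinched. Then
\begin{align}\label{ineq:clt}
\dtv\big(Z_K,\cN_\Z(m_K,\sigma_K^2)\big)+\dkol\Big(\frac{Z_K-m_K}{\sigma_K},\cN(0,1)\Big)\lesssim_L\eps(K)+\frac1{\sqrt n}.
\end{align}
Moreover $\sigma_K^2\asymp_Ln$ once $n$ exceeds a constant depending only on $L$.
\end{theorem}

\begin{corollary}\label{cor:modulus}
Let $\omega:[0,\infty)\to[0,\infty)$ be concave and nondecreasing with $\omega(0+)=0$. Let $D_n\subset\R^n$ be convex bodies with $C^2$ boundary and principal curvatures in $[1/L,L]$, whose shape operators satisfy $\nm{S(p)-S(q)}\leq\omega(\nm{p-q})$. Then $K_n=\sqrt nD_n$ satisfies (\ref{eq:intro_clt}), and (\ref{eq:conj}) holds with $t_n=\sigma_{K_n}$.
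\end{corollary}
\begin{proof}
By concavity, $\eps(K_n)\leq\sup_{r>0}\omega(r/\sqrt n)/(1\vee r)\leq\omega(n^{-1/2})$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item (\emph{Rate}) For Lipschitz $\omega$ the bound is $\mathcal O(n^{-1/2})$. No sequence of bodies does better in Kolmogorov distance. Indeed, Chebyshev's inequality and $\sigma_K^2\leq n$ show that $Z_K$ has an atom of mass $\gtrsim n^{-1/2}$.
\item (\emph{Role of $\eps(K)$}) This term cannot be omitted from (\ref{ineq:clt}) for any $L>1$; see Theorem \ref{thm:counter}.
\item (\emph{Scope}) The hypotheses are sufficient for (\ref{eq:conj}), but they are not necessary. For example, they exclude the unit cube, for which $Z_K$ is binomial, and the $\ell_p$ balls with $p\neq2$ considered in \cite{KMP}.
\end{enumerate}
\end{remark}

\subsection{The possible limit laws}

We now drop all regularity assumptions. The next two results are proved in Sections \ref{pf:realize} and \ref{pf:limits}.

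\begin{theorem}\label{thm:realize}
There is an absolute constant $C$ with the following property. For every $n$ and every admissible law $p$ on $\{0,\ldots,n\}$ with variance $\sigma^2>0$, some origin-symmetric convex body $K\subset\R^n$ satisfies
\begin{align*}
\dtv(Z_K,p)\leq C\sigma^{-1/5}.
\end{align*}
\end{theorem}

The bound does not depend on $n$. We have not tried to optimize the exponent.

\begin{corollary}\label{cor:limits}
Let $\mu$ be a non-degenerate law on $\R$.
\begin{enumerate}
\item There are convex bodies $K_n\subset\R^n$ with $\sigma_{K_n}\to\infty$ and $(Z_{K_n}-m_{K_n})/\sigma_{K_n}\to_d\mu$ if and only if $\mu$ has mean $0$, variance $1$ and a log-concave density.
\item Let $\alpha\in(0,1)$. There are convex bodies $K_n\subset\R^n$ with $m_{K_n}/n\to\alpha$ and $(Z_{K_n}-m_{K_n})/\sqrt n\to_d\mu$ if and only if $\mu$ has mean $0$ and a density $g(x)e^{-x^2/(2s_\alpha^2)}$ with $g$ log-concave.
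\end{enumerate}
In both cases the bodies can be taken origin-symmetric.
\end{corollary}

\section{Examples}\label{sec:examples}

\subsection{Sublevel sets of convex functions}

The curvature conditions are easy to check from a defining function; see Section \ref{pf:sublevel} for the proof.

\begin{proposition}\label{prop:sublevel}
Let $F\in C^2(\R^n)$ satisfy $F(0)=0$, $\nabla F(0)=0$, $L^{-1}I\preceq\nabla^2F\preceq LI$ and
\begin{align*}
\nm{\nabla^2F(x)-\nabla^2F(y)}\leq\eps\cdot(1\vee\nm{x-y}),\qquad x,y\in\R^n.
\end{align*}
Then for $K=\{F\leq n\}$, the left side of (\ref{ineq:clt}) is $\lesssim_L\eps+n^{-1/2}$.
\end{proposition}

\begin{example}[Ellipsoids and regularized risk balls]
Quadratic $F$ give the rate $n^{-1/2}$ for all ellipsoids whose semi-axes are of order $\sqrt n$. The same rate holds for
\begin{align*}
F(x)=\tfrac12\nm x^2+n\,\E\phi\big(\ip ax/\sqrt n\big).
\end{align*}
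Here $\phi$ is a fixed convex function with $\phi(0)=\phi'(0)=0$ and $\phi''$ bounded and Lipschitz, and $a$ is any random vector with $\sup_{\nm e=1}\E|\ip ae|^3=\mathcal O(1)$. Indeed, H\"older's inequality gives $\eps=\mathcal O(n^{-1/2})$.
\end{example}

\begin{example}[Spectral Orlicz balls]
Identify $\R^n$, $n=d(d+1)/2$, with the symmetric $d\times d$ matrices under the Frobenius norm. Let $F(A)=d\tr\phi(A/\sqrt d)$, where $\phi(0)=\phi'(0)=0$, $1/L\leq\phi''\leq L$, and $\phi''(t)=\int e^{ist}\varrho(\mathrm ds)$ for a fixed complex measure with $\int(1+|s|)\,|\varrho|(\mathrm ds)<\infty$. The eigenvalues of $\nabla^2F$ are divided differences of $\phi'$, so they lie in $[1/L,L]$. Moreover,
\begin{align*}
\nabla^2F(A)[H,H]=\int\!\!\int_0^1\tr\big(e^{isuA/\sqrt d}He^{is(1-u)A/\sqrt d}H\big)\dd u\,\varrho(\mathrm ds).
\end{align*}
Since $\nm{e^{iA}-e^{iA'}}\leq\nm{A-A'}$, we may take $\eps=\mathcal O(d^{-1/2})$. So (\ref{eq:conj}) holds with rate $n^{-1/4}$.
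\end{example}

\subsection{Small bodies and nearly round bodies}

In two regimes, the identity (\ref{eq:stein}) gives normality with no assumption on the boundary. The proof is in Section \ref{pf:round}.

\begin{proposition}\label{prop:round}
\begin{enumerate}
\item If $K$ lies in a ball of radius $R$, then
\begin{align*}
\dtv\big(Z_K,\Poi(m_K)\big)\leq2\pi R^2/m_K.
\end{align*}
In particular, (\ref{eq:conj}) holds if $m_K\to\infty$ and $R^2/m_K\to0$.
\item Let $r_nB^n\subset K_n\subset R_nB^n$, where $r_n/\sqrt n$ and $R_n/\sqrt n$ tend to the same limit $r\in(0,\infty)$. Then
\begin{align*}
(Z_{K_n}-m_{K_n})/\sqrt n\to_d\cN(0,s_\alpha^2),
\end{align*}
where $\alpha\in(0,1)$ solves $\alpha^2=2\pi r^2(1-\alpha)$.
\end{enumerate}
\end{proposition}

\subsection{Counter-examples}

The first counter-example is explicit but very elongated.

\begin{example}
Let $n=2\ell$, and let $K$ be the convex hull of $MB^\ell\times\{0\}$ and $\{0\}\times[-\frac12,\frac12]^\ell$. By Lemma \ref{lem:stretch} below, as $M\to\infty$ the law of $Z_K$ tends to a law on $\{\ell,\ldots,2\ell\}$ whose mass at $\ell+j$ is proportional to
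\begin{align*}
\binom\ell j\int_0^1(1-u)^j\ell u^{\ell-1}\dd u=\binom{2\ell}{\ell+j}\bigg/\binom{2\ell}{\ell}.
\end{align*}
This is the upper half of a symmetric binomial law. So if $M$ grows fast enough with $n$, then $\sigma_K^2\asymp n$ and the limit is half-normal.
\end{example}

Neither elongation nor corners are needed, as the next result shows. It is proved in Section \ref{pf:counter}.

\begin{theorem}\label{thm:counter}
For every $L>1$ there are origin-symmetric $L$-pinched bodies $K_n\subset\R^n$, $n=4,6,\ldots$, with $C^\infty$ boundary, such that $(Z_{K_n}-m_{K_n})/\sqrt n$ converges in distribution to a law that is neither normal nor degenerate. Consequently (\ref{eq:conj}) fails for every choice of $t_n$.
\end{theorem}

The same bodies show that in Proposition \ref{prop:round}-(2), normality can fail if $R_n/r_n$ is only assumed to be close to one.

\section{Proofs of results in Section \ref{sec:theory}}\label{sec:proof_theory}

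\subsection{Proof of Proposition \ref{prop:stein}}\label{pf:stein}

For $z>0$, let $U_z\equiv\frac12\dist^2(\cdot,z\tK)$ and $\Phi_z\equiv z\Pi+N$. The vector $N(x)$ is an outer normal of $z\tK$ at $z\Pi(x)$, so the projection of $\Phi_z(x)$ onto $z\tK$ is $z\Pi(x)$. Hence
\begin{align*}
U_z\circ\Phi_z=U,\qquad(\nabla U_z)\circ\Phi_z=N.
\end{align*}
The same construction for the body $z\tK$ and the factor $1/z$ inverts $\Phi_z$. So $\Phi_z$ is a bi-Lipschitz bijection of $\R^n$. Its Jacobian is $M_z\equiv I+(z-1)J$, and at the point $X$,
\begin{align}\label{eq:cond_pgf}
\det M_z=\E[z^Z\mid X],\qquad(\det M_z)\,JM_z^{-1}=\E[z^{Z-1}\hJ\mid X].
\end{align}
Both identities are read off in the eigenbasis of $J(X)$.

\noindent(1). Let $s\geq0$. Changing variables by $\Phi_z$, rescaling, and using (\ref{eq:hadwiger}), we get
\begin{align*}
\E\big[z^Ze^{-sU(X)}\big]=\frac{\int e^{-(1+s)U_z}}{\int e^{-U}}=\frac{W(z\sqrt{1+s}\,K)}{(1+s)^{n/2}W(K)}=\sum_{j=0}^n\frac{V_j(K)}{W(K)}z^j(1+s)^{-(n-j)/2}.
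\end{align*}
Comparing coefficients of $z^j$ proves both claims.

\noindent(2). The field $e^{-U_z}\,b\circ\Phi_z^{-1}$ and its derivatives are integrable, so its divergence has integral zero. After the change of variables this reads
\begin{align*}
\E\Big[\det M_z\cdot\big(\tr(J_bM_z^{-1})-\ip Nb\big)(X)\Big]=0,
\end{align*}
which is a weak form of Piola's identity. Insert $M_z^{-1}=I-(z-1)JM_z^{-1}$ and use (\ref{eq:cond_pgf}). This gives (\ref{eq:stein}) for $h(j)=z^j$. These functions span all functions on $\{-1,\ldots,n\}$. \qed

\subsection{Proof of Theorem \ref{thm:clt}}\label{pf:clt}

The Stein kernel will be built from the Hessian of a solution to a Poisson equation. The next lemma controls this Hessian in \emph{Frobenius} norm, under assumptions in \emph{spectral} norm. Its proof combines the Helffer--Sj\"ostrand representation \cite{HS} with the Bismut--Elworthy--Li formula \cite{EL}, in the manner of Schauder estimates in infinite dimensions \cite{CDP}.

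\begin{lemma}\label{lem:schauder}
Let $H\in C^2(\R^n)$ satisfy $c_0I\preceq\nabla^2H\preceq c_0^{-1}I$, and let $f\in C^1(\R^n)$ satisfy $\nm{\nabla f}\leq1$. Suppose that for all $x,y$,
\begin{align*}
\nm{\nabla^2H(x)-\nabla^2H(y)}\vee\nm{\nabla f(x)-\nabla f(y)}\leq\delta(1+\nm{x-y}).
\end{align*}
Then there are $w\in C^2(\R^n)$ and $\bar f\in\R$ with $\Delta w-\ip{\nabla H}{\nabla w}=\bar f-f$ and
\begin{align*}
\nm{\nabla w(x)}+\nm{\nabla^2w(x)}_F\lesssim_{c_0}1,\qquad\nm{\nabla^2w(x)-\nabla^2w(y)}_F\lesssim_{c_0}\delta(1+\nm{x-y}).
\end{align*}
\end{lemma}

\begin{proof}
Implicit constants depend only on $c_0$. Fix $x,y$ and write $\varpi\equiv\delta(1+\nm{x-y})$. Let $Y_t^x$ solve
\begin{align*}
\mathrm dY_t=-\nabla H(Y_t)\dd t+\sqrt2\dd\mathsf B_t,\qquad Y_0=x,
\end{align*}
with the same Brownian motion $\mathsf B$ for all starting points. Let $P_t$ be its semigroup, which acts coordinatewise on vector fields. For $s\leq t$, define $Q_{s,t}^x$ by $\partial_tQ^x_{s,t}=-\nabla^2H(Y^x_t)Q^x_{s,t}$ and $Q^x_{s,s}=I$. Then $Q_t^x\equiv Q^x_{0,t}$ is the Jacobian of $x\mapsto Y_t^x$. Strong convexity gives $\nm{Q^x_{s,t}}\leq e^{-c_0(t-s)}$, so $\nm{Y_t^x-Y_t^y}\leq e^{-c_0t}\nm{x-y}$. By Duhamel's formula,
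\begin{align}\label{ineq:Q}
\nm{Q_t^x-Q_t^y}\leq te^{-c_0t}\varpi.
\end{align}

Let $\bar f$ be the mean of $f$ under the invariant law, whose density is proportional to $e^{-H}$. Put $w\equiv\int_0^\infty(P_tf-\bar f)\dd t$. The integral converges by the contraction just noted, and
\begin{align*}
b(x)\equiv\nabla w(x)=\int_0^\infty\E\big[(Q_t^x)^\top\nabla f(Y_t^x)\big]\dd t.
\end{align*}
Thus $b$ is continuous, $\nm b\lesssim1$ and $\nm{b(x)-b(y)}\lesssim\varpi$.

Differentiating $s\mapsto e^{-s}Q_{s,t}^\top$ shows that
\begin{align*}
Q_t^\top=e^{-t}I+\int_0^te^{-s}\big(I-\nabla^2H(Y_s)\big)Q_{s,t}^\top\dd s.
\end{align*}
Substitute this in the formula for $b$, and use the Markov property at time $s$. We obtain
\begin{align}\label{eq:resolvent}
b=\int_0^\infty e^{-t}P_tg\dd t,\qquad g\equiv\nabla f+(I-\nabla^2H)b.
\end{align}
The field $g$ is continuous, with $\nm g\lesssim1$ and $\nm{g(x)-g(y)}\lesssim\varpi$.

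The Bismut--Elworthy--Li formula states that, for bounded continuous $g$, the field $P_tg$ is $C^1$ and
\begin{align*}
J_{P_tg}(x)=\E\big[g(Y_t^x)(G_t^x)^\top\big],\qquad G_t^x\equiv\frac1{\sqrt2\,t}\int_0^t(Q_s^x)^\top\dd\mathsf B_s.
\end{align*}
(For our $C^1$ drift it follows from the smooth case by mollification.) By It\^o's isometry and (\ref{ineq:Q}), every unit vector $e$ satisfies
\begin{align*}
\E\ip{G_t^x}e^2\lesssim1/t,\qquad\E\ip{G_t^x-G_t^y}e^2\lesssim\varpi^2/t.
\end{align*}
For any random vectors $\xi,\zeta$, the Cauchy--Schwarz inequality applied to each row gives
\begin{align*}
\nm{\E\xi\zeta^\top}_F^2\leq\E\nm\xi^2\cdot\sup_{\nm e=1}\E\ip\zeta e^2.
\end{align*}
Hence $\nm{J_{P_tg}}_F\lesssim t^{-1/2}$. Applying the same inequality to both terms of
\begin{align*}
J_{P_tg}(x)-J_{P_tg}(y)=\E\big[(g(Y_t^x)-g(Y_t^y))(G_t^x)^\top\big]+\E\big[g(Y_t^y)(G_t^x-G_t^y)^\top\big]
\end{align*}
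shows that this difference has Frobenius norm $\lesssim\varpi t^{-1/2}$. Since $e^{-t}t^{-1/2}$ is integrable, (\ref{eq:resolvent}) yields $w\in C^2$ and the stated bounds. Finally, $P_tw-w=\int_0^t(\bar f-P_sf)\dd s$. Dividing by $t$ and letting $t\downarrow0$, It\^o's formula gives the equation for $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
All constants in this proof depend only on $L$, and we may assume that $n$ is large. After enlarging $L$, the body $\tK$ is $L$-pinched, and $\eps(\tK)\leq\eps(K)$. From now on $\nu$ and $S$ refer to $\tK$. Put $\delta\equiv\eps(K)+n^{-1/2}$.

\smallskip\noindent\emph{Step 1: the Jacobian of the projection.}
By Blaschke's rolling theorem \cite[Section 3.2]{Sch}, $\tK=K_0+(\sqrt n/L)B^n$ for some compact convex set $K_0$, and $\tK$ lies in a ball of radius $L\sqrt n$. So after a translation,
\begin{align}\label{ineq:sandwich}
(\sqrt n/L)B^n\subset\tK\subset2L\sqrt nB^n.
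\end{align}
Monotonicity of the normals of $K_0$ gives $\ip{p-q}{\nu(p)-\nu(q)}\geq(\sqrt n/L)\nm{\nu(p)-\nu(q)}^2$. Hence $\nu$ is $(L/\sqrt n)$-Lipschitz.

Outside $\tK$ the map $\Pi$ is $C^1$. Differentiating $x=p+t\nu(p)$, where $p=\Pi(x)$ and $t=\nm{N(x)}$, gives
\begin{align}\label{eq:J}
J(x)=\big(I-\nu(p)\nu(p)^\top\big)\big(I+tS'(p)\big)^{-1},\qquad S'\equiv S+\nu\nu^\top/\sqrt n.
\end{align}
All eigenvalues of $S'$ lie in $[1/(L\sqrt n),L/\sqrt n]$. In particular $t\nm{(I+tS')^{-1}}\leq L\sqrt n$, and the resolvent identity gives
\begin{align*}
\nm{(I+tS'(p))^{-1}-(I+t'S'(q))^{-1}}\leq L\sqrt n\,\nm{S'(p)-S'(q)}+L|t-t'|/\sqrt n.
\end{align*}
As $p$ and $t$ are $1$-Lipschitz functions of $x$, we conclude that
\begin{align}\label{ineq:Jmod}
\nm{J(x)-J(y)}\lesssim\delta(1+\nm{x-y}),\qquad x,y\notin\tK.
\end{align}

\smallskip\noindent\emph{Step 2: the typical set and the variance.}
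Let $s\equiv1/(2L)$. By (\ref{ineq:sandwich}), we have $(1+s^2)\tK\subset\tK+s\sqrt nB^n$, and $\tK+a\sqrt nB^n\subset(1+aL)\tK$ for $a>0$. Therefore
\begin{align*}
\Prob\big(\nm{N(X)}\leq a\sqrt n\big)\leq\frac{\vol(\tK+a\sqrt nB^n)}{e^{-ns^2/2}\vol(\tK+s\sqrt nB^n)}\leq\bigg(\frac{(1+aL)e^{s^2/2}}{1+s^2}\bigg)^n.
\end{align*}
Fix $a\in(0,1)$ so small that the last base is less than one. By Proposition \ref{prop:stein}-(1), $\nm{N(X)}$ is stochastically smaller than $\chi_n$. So the set $\mathcal G\equiv\{a\sqrt n\leq\nm N\leq2\sqrt n\}$ satisfies
\begin{align}\label{ineq:bad}
\Prob(X\notin\mathcal G)\lesssim e^{-cn}.
\end{align}
By (\ref{eq:J}), on $\mathcal G$ the matrix $J$ has $n-1$ eigenvalues bounded away from $0$ and $1$. Thus
\begin{align}\label{ineq:var}
n\geq\sigma_K^2\geq\E\var(Z\mid X)=\E\tr(J-J^2)(X)\gtrsim n.
\end{align}

\smallskip\noindent\emph{Step 3: a strongly convex modification of $U$.}
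Let $q(x)\equiv a^2n/4+c_1\nm x^2/2$. By (\ref{ineq:sandwich}), $\nm x^2\leq4U(x)+8L^2n$. So for a small enough constant $c_1>0$, the function $D\equiv(U-q)/n$ satisfies
\begin{align*}
D\geq a^2/8\ \text{ on }\{U\geq a^2n/2\},\qquad D\leq-a^2/8\ \text{ on }\{U\leq a^2n/8\}.
\end{align*}
Fix a smooth convex function $\psi$ with $\psi(u)=u\vee0$ for $|u|\geq a^2/8$, and put $H\equiv q+n\psi(D)$. Then $H\geq U$ everywhere, and $H=q$ near $\tK$. On $\mathcal G$ we have $H=U$ and $\nabla H=N$. The function $H$ is $C^2$, with
\begin{align*}
\nabla^2H=\psi'(D)(I-J)+(1-\psi'(D))c_1I+n\psi''(D)\nabla D\nabla D^\top.
\end{align*}
Where $\psi'(D)\neq0$ we have $\nm N\geq a\sqrt n/2$, so $I-J\succeq cI$ by (\ref{eq:J}). Where $|D|<a^2/8$ we have $\nm{\nabla D}\lesssim n^{-1/2}$. Hence $c_0I\preceq\nabla^2H\preceq c_0^{-1}I$ for some constant $c_0>0$.

The field $\nabla D$ is $\mathcal O(1/n)$-Lipschitz. It follows that $\psi'(D)$ and $n\psi''(D)\nabla D\nabla D^\top$ are $\mathcal O(n^{-1/2})$-Lipschitz. Since $\psi'(D)$ vanishes on $\tK$, (\ref{ineq:Jmod}) now gives
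\begin{align*}
\nm{\nabla^2H(x)-\nabla^2H(y)}\lesssim\delta(1+\nm{x-y}),\qquad x,y\in\R^n.
\end{align*}

\smallskip\noindent\emph{Step 4: the Stein kernel.}
Let $f\equiv n\phi(\nm N^2/n)$, where $\phi$ is a fixed smooth function that is the identity on $[0,4]$ and constant on $[5,\infty)$. Then $\nm{\nabla f}\lesssim\sqrt n$, and $\nabla f$ is $\mathcal O(1)$-Lipschitz. Apply Lemma \ref{lem:schauder} to $f/(C\sqrt n)$ and rescale. We obtain $w$ with $\Delta w-\ip{\nabla H}{\nabla w}=\bar f-f$ and
\begin{align}\label{ineq:w}
\nm{\nabla w}+\nm{\nabla^2w}_F\lesssim\sqrt n,\qquad\nm{\nabla^2w(x)-\nabla^2w(y)}_F\lesssim\sqrt n\,\delta(1+\nm{x-y}).
\end{align}
Therefore
\begin{align*}
\Delta w-\ip N{\nabla w}=\bar f-\nm N^2+\mathfrak e,
\end{align*}
where $\mathfrak e=0$ on $\mathcal G$ and $|\mathfrak e|\lesssim n+\nm N^2$ everywhere. By (\ref{ineq:bad}) and the Cauchy--Schwarz inequality, $\E|\mathfrak e(X)|\lesssim e^{-cn}$ for a new constant $c>0$.

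Define
\begin{align*}
T\equiv\tr\big(\hJ\,\nabla^2w(X)\big).
\end{align*}
We apply (\ref{eq:stein}) with $b=\nabla w$, and use $\E[\nm{N(X)}^2\mid Z]=n-Z$. The choice $h\equiv1$ shows that $\bar f-n=-m_K-\E\mathfrak e(X)$. For general $h$ we then get
\begin{align}\label{ineq:kernel}
\Big|\E\big[(Z-m_K)h(Z)\big]-\E\big[(h(Z)-h(Z-1))T\big]\Big|\lesssim e^{-cn}\max_{0\leq j\leq n}|h(j)|.
\end{align}
Taking $h(j)=j$ gives $\E T=\sigma_K^2+\mathcal O(1)$.

\smallskip\noindent\emph{Step 5: concentration of the kernel.}
We have $\E[T\mid X]=\bar T(X)$, where $\bar T\equiv\tr(J\nabla^2w)$. Also,
\begin{align*}
\var(T\mid X)\leq\sum_i\ip{e_i}{\nabla^2w(X)e_i}^2\leq\nm{\nabla^2w(X)}_F^2\lesssim n.
\end{align*}
Use $\nm\cdot_F\leq\sqrt n\nm\cdot$ together with (\ref{ineq:Jmod}) and (\ref{ineq:w}). This gives $|\bar T|\lesssim n$ and, for some $A\asymp n\delta$,
\begin{align*}
|\bar T(x)-\bar T(y)|\leq A(1+\nm{x-y}),\qquad x,y\in\mathcal G.
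\end{align*}
The function $T_*(x)\equiv\inf_{y\in\mathcal G}\{\bar T(y)+A\nm{x-y}\}$ is therefore $A$-Lipschitz on $\R^n$, and $|T_*-\bar T|\leq A$ on $\mathcal G$.

Let $\mu_H$ be the law with density proportional to $e^{-H}$. The Brascamp--Lieb inequality \cite{BL} gives $\var_{\mu_H}(T_*)\leq A^2/c_0$. Since $H\geq U$ with equality on $\mathcal G$, the density of $X$ is at most that of $\mu_H$ on $\mathcal G$. So an independent copy $X'$ of $X$ satisfies
\begin{align*}
\E|\bar T(X)-\bar T(X')|\lesssim A+\sqrt{\var_{\mu_H}(T_*)}+n\Prob(X\notin\mathcal G)\lesssim n\delta.
\end{align*}
Combining these bounds, and using $\sqrt n\leq n\delta$, we arrive at
\begin{align}\label{ineq:conc}
\E|T-\sigma_K^2|\lesssim n\delta.
\end{align}

\smallskip\noindent\emph{Step 6: conclusion.}
We compare with a translated Poisson law, as in \cite{Rol}. Let $k\equiv\lceil m_K+\sigma_K^2\rceil$, $Y\equiv k-Z$ and $\lambda\equiv\E Y\in[\sigma_K^2,\sigma_K^2+1)$. For $E\subset\Z_{\geq0}$, let $g$ vanish on $\Z_{\leq0}$ and solve
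\begin{align}\label{eq:chen}
\lambda g(j+1)-jg(j)=\mathbf 1_E(j)-\Prob(\Poi(\lambda)\in E),\qquad j\geq0.
\end{align}
Then $|g|\leq1$ and $|g(j+1)-g(j)|\leq1/\lambda$ for all $j$; see \cite[Lemma 1.1.1]{BHJ}. By (\ref{ineq:kernel}) with $h(j)=g(k-j)$,
\begin{align*}
\E[\lambda g(Y+1)-Yg(Y)]=\E\big[(g(Y+1)-g(Y))(\lambda-T)\big]+\mathcal O(e^{-cn}).
\end{align*}
Chebyshev's inequality gives $\Prob(Y<0)\leq\sigma_K^{-2}$. So by (\ref{ineq:var}) and (\ref{ineq:conc}),
\begin{align*}
\dtv\big(Y,\Poi(\lambda)\big)\leq\lambda^{-1}\E|T-\lambda|+\Prob(Y<0)+\mathcal O(e^{-cn})\lesssim\delta.
\end{align*}
It is classical that $\dtv(\Poi(\lambda),\cN_\Z(\lambda,\lambda))\lesssim\lambda^{-1/2}$; see \cite[Chapter 7]{CGS}. Changing the variance of the normal law from $\lambda$ to $\sigma_K^2$ costs $\mathcal O(1/n)$. This proves the total variation bound for $Z=k-Y$. Rounding changes the normal distribution function by $\mathcal O(1/\sigma_K)$, so the Kolmogorov bound follows.
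\end{proof}

\subsection{Proof of Theorem \ref{thm:realize}}\label{pf:realize}

Stretching a body along a subspace turns its intrinsic volumes into integrals over its fibres.

\begin{lemma}\label{lem:stretch}
Let $A\subset\R^\ell\times\R^{n-\ell}$ be a convex body with fibres $A_x\equiv\{y:(x,y)\in A\}$, and let $A^M\equiv\{(Mx,y):(x,y)\in A\}$. Then, as $M\to\infty$,
\begin{align*}
M^{-\ell}V_i(A^M)\to\int_{\R^\ell}V_{i-\ell}(A_x)\dd x,
\end{align*}
with the conventions $V_j\equiv0$ for $j<0$ and $V_j(\emptyset)\equiv0$.
\end{lemma}
\begin{proof}
Formula (\ref{eq:hadwiger}) holds for all non-empty compact convex sets. It gives
\begin{align*}
M^{-\ell}W(A^M)=\iint\exp\Big(-\pi\min_{(x',y')\in A}\big\{M^2\nm{x-x'}^2+\nm{y-y'}^2\big\}\Big)\dd x\dd y.
\end{align*}
The integrand decreases to $\exp(-\pi\dist^2(y,A_x))$, so the integral tends to $\int W(A_x)\dd x$. Apply this to $zA$ for each $z>0$, and compare coefficients of $z^i$.
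\end{proof}

The plan is to write $p_j/\beta_j$ approximately as a minimum of geometric sequences. Each geometric sequence is realized by a stretched convex hull of two orthogonal balls, and we intersect these bodies.

\begin{proof}[Proof of Theorem \ref{thm:realize}]
We may assume that $\sigma$ is large. Let $m$ be the mean of $p$, and put
\begin{align*}
\theta\equiv\sigma^{-4/5},\qquad\tau\equiv\sigma^{11/10},\qquad\ell\equiv\lfloor m-\tau\rfloor.
\end{align*}
Since $m\geq\sigma^2$ by Lemma \ref{lem:admissible}, we have $2\tau+1\leq\ell<n$.

\smallskip\noindent\emph{Step 1: bounding the slopes.}
Let $j_0$ be a mode of $p$. The sequence $\log p_j$ is the sum of the concave sequences $\log\beta_j$ and $\log(p_j/\beta_j)$, so these two have supporting lines of opposite slopes at $j_0$. Hence there is $r>0$ such that
\begin{align*}
b_j\equiv r^{j-j_0}\beta_j/\beta_{j_0}\qquad\text{and}\qquad a_j\equiv p_j/b_j
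\end{align*}
are both maximal at $j_0$. Thus $b_j\leq1$ and $a_j\leq p_{j_0}\lesssim1/\sigma$. Define
\begin{align*}
c_t\equiv\max_ia_ie^{-ti},\qquad\bar a_j\equiv\min_{|t|\leq\theta}c_te^{tj}\geq a_j.
\end{align*}
Let $j_-$ and $j_+$ attain the maxima defining $c_\theta$ and $c_{-\theta}$, respectively. By log-concavity, $\bar a_j=a_j$ for $j_-\leq j\leq j_+$. At distance $i$ from this interval we have $\bar a_j\leq p_{j_0}e^{-\theta i}$. Therefore
\begin{align}\label{ineq:abar}
\sum_j(\bar a_jb_j-p_j)\leq2p_{j_0}/\theta\lesssim\sigma^{-1/5}.
\end{align}

\smallskip\noindent\emph{Step 2: the body.}
Let $R_t\equiv c_t^{1/\ell}e^t$, so that $\bar a_{\ell+j}=\min_{|t|\leq\theta}R_t^\ell e^{tj}$. For $u,v\geq0$ put
\begin{align*}
\phi(u,v)\equiv\max_{|t|\leq\theta}\big(u/R_t+ve^{-t}\big),
\end{align*}
and let $A\equiv\{(x,y)\in\R^\ell\times\R^{n-\ell}:\phi(\nm x,\nm y)\leq1\}$. This is the unit ball of a norm. For $u=\nm x\leq R\equiv\min_{|t|\leq\theta}R_t$, the fibre $A_x$ is a ball of radius $\rho(u)\equiv\min_{|t|\leq\theta}e^t(1-u/R_t)$. The other fibres are empty.

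By (\ref{eq:ball}), the ratio $V_j(B^{n-\ell})/\beta_{\ell+j}$ is a constant multiple of $\binom{\ell+j}j$. So by Lemma \ref{lem:stretch}, as $M\to\infty$ the law of $Z_{rA^M}$ tends to the law proportional to the weights $w_i$, where $w_i\equiv0$ for $i<\ell$ and
\begin{align*}
w_{\ell+j}\equiv b_{\ell+j}q_j,\qquad q_j\equiv\binom{\ell+j}j\int_0^R\rho(u)^j\ell u^{\ell-1}\dd u,\qquad0\leq j\leq n-\ell.
\end{align*}
Bound $\rho(u)$ by $e^t(1-u/R_t)$ and extend the integral to $[0,R_t]$. The resulting beta integral gives $q_j\leq R_t^\ell e^{tj}$ for each $t$. Hence
\begin{align}\label{ineq:q_upper}
q_j\leq\bar a_{\ell+j}.
\end{align}

\smallskip\noindent\emph{Step 3: the lower bound.}
Let $1\leq j\leq(2\tau+1)\wedge(n-\ell)$, so that $j\leq\ell$. Since $\phi$ is homogeneous of degree one,
\begin{align*}
q_j&=\frac{(\ell+j)!}{\Gamma(\ell)\Gamma(j)}\iint_{\phi\leq1}u^{\ell-1}v^{j-1}\dd u\dd v=\frac1{\Gamma(\ell)\Gamma(j)}\iint_{(0,\infty)^2}e^{-\phi(u,v)}u^{\ell-1}v^{j-1}\dd u\dd v.
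\end{align*}
Choose $s\in[-\theta,\theta]$ with $\bar a_{\ell+j}=R_s^\ell e^{sj}$, and substitute $u=R_s\xi$ and $v=e^s\zeta$. We get $q_j=\bar a_{\ell+j}\E e^{-D}$, where $\xi,\zeta$ are independent gamma variables with shape parameters $\ell,j$ and unit scale, and
\begin{align*}
D\equiv\max_{|t|\leq\theta}\big\{\xi(R_s/R_t-1)+\zeta(e^{s-t}-1)\big\}.
\end{align*}
The choice of $s$ implies $R_s/R_t\leq e^{-j(s-t)/\ell}$. As $e^x-1\leq x+x^2$ for $|x|\leq1$,
\begin{align*}
D\le2\theta\,|\zeta-j\xi/\ell|+4\theta^2(\zeta+j^2\xi/\ell^2).
\end{align*}
The variable $\zeta-j\xi/\ell$ is centered and has variance at most $2j$. So $\E D\leq2\theta\sqrt{2j}+8\theta^2j\lesssim\sigma^{-1/4}$, and
\begin{align}\label{ineq:q_lower}
q_j\geq(1-C\sigma^{-1/4})\,a_{\ell+j}.
\end{align}

\smallskip\noindent\emph{Step 4: conclusion.}
By (\ref{ineq:abar}) and (\ref{ineq:q_upper}), $\sum_i(w_i-p_i)_+\lesssim\sigma^{-1/5}$. The bound (\ref{ineq:q_lower}) covers all indices $i=\ell+j$ with $|i-m|<\tau$. The remaining indices have $p$-mass at most $\sigma^2/\tau^2=\sigma^{-1/5}$. Hence $\sum_i|w_i-p_i|\lesssim\sigma^{-1/5}$, and normalizing the weights at most doubles this sum. It remains to take $K=rA^M$ with $M$ large.
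\end{proof}

\subsection{Proof of Corollary \ref{cor:limits}}\label{pf:limits}

Given integers $j_n$ with $j_n/n\to\alpha\in(0,1)$, choose $r_n$ so that $b_j\equiv r_n^{j-j_n}\beta_j/\beta_{j_n}$ is maximal at $j_n$. Summing the second differences in Lemma \ref{lem:admissible}-(2) gives
\begin{align}\label{eq:ball_profile}
b_{\lfloor j_n+x\sqrt n\rfloor}\to e^{-x^2/(2s_\alpha^2)},\qquad\text{locally uniformly in }x.
\end{align}

Necessity in (1) follows from Lemma \ref{lem:lc}-(1). For necessity in (2), take $j_n=\lfloor m_{K_n}\rfloor$. The sequence $\Prob(Z_{K_n}=j)/b_j$ is log-concave, and this property passes to the limit by Lemma \ref{lem:lc}-(1) and (\ref{eq:ball_profile}).

For sufficiency in (2), let $j_n=\lfloor\alpha n\rfloor$ and $t_n=\sqrt n$. For sufficiency in (1), let $j_n=\lfloor n/2\rfloor$ and $t_n=n^{1/4}$, and let $g$ be the density of $\mu$. In both cases, for large $n$, define an admissible law by
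\begin{align*}
\Prob(Y_n=j)\propto b_j\,g\big((j-j_n)/t_n\big),\qquad0\leq j\leq n.
\end{align*}
By (\ref{eq:ball_profile}) and Lemma \ref{lem:lc}-(2), $(Y_n-j_n)/t_n\to_d\mu$. In particular $\var(Y_n)\to\infty$, so Theorem \ref{thm:realize} provides bodies with $(Z_{K_n}-j_n)/t_n\to_d\mu$. By Lemma \ref{lem:lc}-(1), we have $(m_{K_n}-j_n)/t_n\to0$ and $\sigma_{K_n}^2/t_n^2\to\var(\mu)$. \qed

\section{Proofs of results in Section \ref{sec:examples}}\label{sec:proof_examples}

\subsection{Proof of Proposition \ref{prop:sublevel}}\label{pf:sublevel}

On $\partial K$ we have $\nm x\asymp_L\nm{\nabla F(x)}\asymp_L\sqrt n$, and
\begin{align*}
\nu=\frac{\nabla F}{\nm{\nabla F}},\qquad S=\frac{(I-\nu\nu^\top)\nabla^2F\,(I-\nu\nu^\top)}{\nm{\nabla F}}.
\end{align*}
So $K$ is $L'$-pinched for some $L'$ depending only on $L$. Both $\nu$ and $\sqrt n/\nm{\nabla F}$ have Lipschitz constant $\lesssim_Ln^{-1/2}$ on $\partial K$. Hence $\eps(K)\lesssim_L\eps+n^{-1/2}$, and Theorem \ref{thm:clt} applies. \qed

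\subsection{Proof of Proposition \ref{prop:round}}\label{pf:round}

First let $K$ be a polytope, so that $\hJ=J=J^2$. Put $A\equiv\ip N\Pi$. Since $JN=0$, we have $\nabla A=(I-J)\Pi$. Below, all functions are evaluated at $X$. With $b=\Pi$, (\ref{eq:stein}) becomes
\begin{align}\label{eq:first}
\E[h(Z)A]=\E[Zh(Z-1)].
\end{align}
For $b=A\Pi$ we have $\dv b=AZ+\nm{(I-J)\Pi}^2$ and $\tr(JJ_b)=AZ$. So (\ref{eq:stein}) and (\ref{eq:first}) give
\begin{align}\label{eq:second}
\E\big[h(Z)\big(A^2-\nm{(I-J)\Pi}^2\big)\big]=\E[Zh(Z-1)A]=\E[Z(Z-1)h(Z-2)].
\end{align}

\noindent(1). We may assume that $K\subset RB^n$. Taking $h\equiv1$ in both identities yields
\begin{align*}
\E[Z(Z-1)]\geq m_K^2-2\pi R^2.
\end{align*}
This inequality extends to all convex bodies by approximation.

We finish with the stochastic ordering argument of \cite{DLU}. Write $p_j\equiv\Prob(Z=j)$, and let $Z'$ have the law $(j+1)p_{j+1}/m_K$. By Lemma \ref{lem:admissible}-(1), its likelihood ratio with respect to $p$ is nonincreasing, so we can couple $Z'\leq Z$. For $g$ as in (\ref{eq:chen}) with $\lambda=m_K$,
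\begin{align*}
\big|\E[m_Kg(Z+1)-Zg(Z)]\big|&=m_K\big|\E[g(Z+1)-g(Z'+1)]\big|\\
&\leq\E(Z-Z')=m_K-\frac{\E[Z(Z-1)]}{m_K}\leq\frac{2\pi R^2}{m_K}.
\end{align*}

\noindent(2). Let $rB^n\subset K\subset RB^n$, and define $\gamma_j$ by $(j+1)p_{j+1}/p_j=\gamma_j\E\chi_{n-j}$. We claim that
\begin{align}\label{ineq:reverse}
\sqrt{2\pi}\,r\leq\gamma_j\leq\sqrt{2\pi}\,R,\qquad1\geq\frac{\gamma_{j+1}}{\gamma_j}\geq1-\frac{R^2/r^2-1}{n-j-1},
\end{align}
for $j\leq n-1$ and $j\leq n-2$, respectively. The last bound is a relative of the Bokowski--Heil inequalities \cite{BH}. The bound $\gamma_{j+1}\leq\gamma_j$ is admissibility, by (\ref{eq:ball}).

For the other bounds it suffices to consider polytopes. Given the smallest face containing $\Pi$, the vector $N$ is independent of $\Pi$, and is a standard Gaussian vector in the normal space conditioned to lie in the normal cone. So given $Z=j<n$, the length $\nm N$ is distributed as $\chi_{n-j}$ and is independent of $A/\nm N$. The latter is the support function of $\tK$ in the direction of $N$. By (\ref{eq:first}), its conditional mean is $\gamma_j$, which proves the first pair of bounds. Next use (\ref{eq:second}) with $h=\mathbf 1_{\{j\}}$, and the identity $\E\chi_k\,\E\chi_{k-1}=k-1$:
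\begin{align*}
(n-j-1)\gamma_j\gamma_{j+1}=\frac{(j+1)(j+2)p_{j+2}}{p_j}\geq(n-j)\gamma_j^2-2\pi R^2.
\end{align*}
This proves (\ref{ineq:reverse}).

Now apply (\ref{ineq:reverse}) to $K_n$. The first pair of bounds, together with $\E\chi_k=\sqrt k+\mathcal O(1)$, shows that a mode $j_n$ of $Z_{K_n}$ satisfies $j_n/n\to\alpha$. The second pair and Lemma \ref{lem:admissible}-(2) show that $n\log(p_{j-1}p_{j+1}/p_j^2)\to-1/s_\alpha^2$ whenever $j/n\to\alpha$. Hence $p_{\lfloor j_n+x\sqrt n\rfloor}/p_{j_n}\to e^{-x^2/(2s_\alpha^2)}$, and Lemma \ref{lem:lc} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:counter}}\label{pf:counter}

Let $n=2\ell$. For a planar convex body $D$ that is symmetric in both axes, define $K$ by
\begin{align*}
\tK=\big\{(x,y)\in\R^\ell\times\R^\ell:(\nm x,\nm y)\in\sqrt\ell D\big\}.
\end{align*}
Write $w=(u,v)$ and $H(w,z)\equiv\frac12\dist^2(w,zD)-\log(uv)$. Polar coordinates in (\ref{eq:hadwiger}) give
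\begin{align}\label{eq:laplace}
W(zK)=c_\ell\int_{(0,\infty)^2}e^{-\ell H(w,z)}\frac{\mathrm dw}{uv}.
\end{align}
The strictly convex function $H(\cdot,1)$ has a unique minimizer $w_0=(u_0,v_0)$. If $p$ denotes the projection of $w_0$ onto $D$, the minimizer is characterized by
\begin{align}\label{eq:crit}
w_0-p=N_0\equiv(1/u_0,1/v_0).
\end{align}
Write $N_0=r\nu$, where $r>0$ and $\nu=(\cos\vartheta_0,\sin\vartheta_0)$ with $\vartheta_0\in(0,\pi/2)$. Put $e\equiv(-\sin\vartheta_0,\cos\vartheta_0)$. We will place a jump in the curvature of $D$ at $p$.

\smallskip\noindent\emph{Step 1: choice of $D$.}
Start with an axis-parallel ellipse $D_0$ whose semi-axes are distinct and close to $\sqrt{4\pi}$. For $D_0$ we have $u_0\neq v_0$. Otherwise, by (\ref{eq:crit}), both $p$ and its normal would be parallel to $(1,1)$, which is impossible for such an ellipse.

Let $\psi$ have compact support in $(0,\pi/2)$, equal $(\vartheta-\vartheta_0)_+^2$ near $\vartheta_0$, and be smooth elsewhere. Extend it to the circle by reflection in the axes. For small $\eps>0$, let $D$ be the body with support function $h\equiv h_{D_0}+\eps\psi$. Since $\psi(\vartheta_0)=\psi'(\vartheta_0)=0$, the boundary point with normal $\nu$ is still $p$. So $w_0$ is still the minimizer. The one-sided radii of curvature of $D$ at $p$ are $\rho_-$ and $\rho_+=\rho_-+2\eps$.

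The support function of $\tK$ is $C^{1,1}$ away from the origin. At a unit vector whose two blocks have lengths $\cos\vartheta$ and $\sin\vartheta$, its tangential Hessian has, almost everywhere, the eigenvalues
\begin{align*}
\sqrt\ell\,(h+h''),\qquad\sqrt\ell\,(h-h'\tan\vartheta),\qquad\sqrt\ell\,(h+h'\cot\vartheta).
\end{align*}
These are the principal radii of curvature. For the disc of radius $\sqrt{4\pi}$ they all equal $\sqrt{2\pi n}$. Choose $D_0$ close enough to this disc, and then $\eps$ small. The radii of $K$ then lie in $[\sqrt n/L,L\sqrt n]$ for every $\ell$.

\smallskip\noindent\emph{Step 2: Laplace's method.}
Let
\begin{align*}
\lambda_\pm\equiv\frac r{r+\rho_\pm},\qquad\Lambda\equiv\mathrm{diag}(u_0^{-2},v_0^{-2}),\qquad\gamma\equiv\ip{N_0}p.
\end{align*}
Near $w_0$, the function $\frac12\dist^2(\cdot,D)$ is $C^2$ on each closed side of the normal line at $p$. Its one-sided Hessians at $w_0$ are $\nu\nu^\top+\lambda_\pm ee^\top$. Write $z=1+s$ and $w=zp+N_0+\zeta=w_0+\zeta+sp$. As $(\zeta,s)\to0$,
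\begin{align*}
\tfrac12\dist^2(w,zD)&=\tfrac12r^2+\ip{N_0}\zeta+\tfrac12\ip\nu\zeta^2+\tfrac12\lambda_\pm\ip e\zeta^2+o(\nm\zeta^2),\\
-\log\frac{uv}{u_0v_0}&=-\ip{N_0}{\zeta+sp}+\tfrac12\ip{\zeta+sp}{\Lambda(\zeta+sp)}+o(\nm\zeta^2+s^2),
\end{align*}
where $\pm$ is the sign of $\ip e\zeta$. Thus
\begin{align*}
H(w,z)=H(w_0,1)-\gamma s+Q(\zeta,s)+o(\nm\zeta^2+s^2),
\end{align*}
with
\begin{align*}
Q(\zeta,s)\equiv\tfrac12\ip\nu\zeta^2+\tfrac12\lambda_\pm\ip e\zeta^2+\tfrac12\ip{\zeta+sp}{\Lambda(\zeta+sp)}.
\end{align*}

Fix $t\in\R$, take $z=\exp(t/\sqrt\ell)$ in (\ref{eq:laplace}), and rescale $\zeta$ by $\sqrt\ell$. The integrand is log-concave, and after removing a factor independent of $\zeta$ it converges pointwise to $\exp(-Q(\zeta,t))$. It therefore has a common exponential envelope for large $\ell$, so the integrals converge. We obtain
\begin{align}\label{eq:mgf}
\E\exp\Big(t\,\frac{Z_K-\gamma\ell}{\sqrt\ell}\Big)\to\exp(\gamma t^2/2)\,\frac{\int\exp(-Q(\zeta,t))\dd\zeta}{\int\exp(-Q(\zeta,0))\dd\zeta}.
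\end{align}
So $(Z_K-\gamma\ell)/\sqrt\ell$ converges in distribution, together with all its moments.

\smallskip\noindent\emph{Step 3: the limit is not normal.}
Write $\Lambda_{e\nu}\equiv\ip e{\Lambda\nu}$, and define $\Lambda_{ee}$ and $\Lambda_{\nu\nu}$ similarly. Integrate out the coordinate $\ip\nu\zeta$. The right side of (\ref{eq:mgf}) becomes $\exp(c't^2)\,\E\exp(-ctY)$ for a real constant $c'$. Here $Y$ has density proportional to $\exp(-A_\pm y^2/2)$ on $\{\pm y>0\}$, and
\begin{align*}
A_\pm=\lambda_\pm+\Lambda_{ee}-\frac{\Lambda_{e\nu}^2}{1+\Lambda_{\nu\nu}}>0,\qquad c=\ip e{\Lambda p}-\frac{\Lambda_{e\nu}\ip\nu{\Lambda p}}{1+\Lambda_{\nu\nu}}.
\end{align*}
Since $\Lambda w_0=N_0$, (\ref{eq:crit}) gives $\Lambda p=r(\nu-\Lambda\nu)$. Hence
\begin{align*}
c=-\frac{2r\Lambda_{e\nu}}{1+\Lambda_{\nu\nu}}.
\end{align*}
This is non-zero, because $u_0\neq v_0$ and $\nu$ is not a coordinate direction. As $A_+\neq A_-$, the variable $Y$ is not normal. So the logarithm of the limit in (\ref{eq:mgf}) is not a polynomial of degree at most two, and the limit law is neither normal nor degenerate.

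Finally, average the support function of $K$ over rotations, against a smooth density concentrated near the identity. This preserves the central symmetry and the bounds on the radii of curvature, and it produces a $C^\infty$ body arbitrarily close to $K$. Let $K_n$ be such a body with $\dtv(Z_{K_n},Z_K)\leq1/n$. Then $|m_{K_n}-m_K|\leq1$, so the limit law is unchanged. The last assertion of the theorem follows from the convergence of types theorem. \qed

\appendix

\section{Additional proofs}\label{sec:appendix}

\subsection{Proof of Lemma \ref{lem:admissible}}
(1). By (\ref{eq:ball}), $(j!\,\beta_j)_j$ is log-concave, and hence so is $(j!\,p_j)_j$. Such ultra log-concave laws satisfy $\sigma^2\leq m$ \cite{AMM}. Every log-concave law on $\Z$ satisfies $\max_jp_j\lesssim1/\sigma$ \cite{BMM}.

\noindent(2). Up to an affine function of $j$, $\log\beta_j$ equals
\begin{align*}
\log\Gamma\big(1+(n-j)/2\big)-\log\Gamma(1+j)-\log\Gamma(1+n-j).
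\end{align*}
The claim follows from $(\log\Gamma)''(x)\sim1/x$ as $x\to\infty$. \qed

\subsection{Proof of Lemma \ref{lem:lc}}
Interpolate the mass function of $Y_n$ log-linearly on the convex hull of its support, and rescale it in the same way as $f_n$. This gives a log-concave function $\tilde f_n$. By unimodality, the integral of $\tilde f_n$ over a half-line differs from the corresponding probability for $(Y_n-x_n)/t_n$ by $\mathcal O(\max_j\Prob(Y_n=j))$.

In case (1) we have $\var(Y_n)\to\infty$, so this error tends to zero by \cite{BMM}. A non-degenerate weak limit of log-concave densities has a log-concave density, and the densities converge a.e.; see \cite[Proposition 2]{CS}. Thus $\tilde f_n\to f$ a.e. By unimodality, the same holds for $f_n$.

It remains to note a domination property. If log-concave functions, or rescaled log-concave sequences, converge a.e.\ to a probability density, then for large $n$ they are bounded by a common function $Ce^{-c|x|}$. This follows by applying concavity of the logarithm at points of convergence inside the support and far out on both sides. Dominated convergence now gives the convergence of moments in (1), and it gives (2). \qed

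\begin{thebibliography}{LMNPT20}

\bibitem[ALMT14]{ALMT} D. Amelunxen, M. Lotz, M. B. McCoy and J. A. Tropp, \emph{Living on the edge: phase transitions in convex programs with random data}, Inf. Inference \textbf{3} (2014), 224--294.

\bibitem[AMM22]{AMM} H. Aravinda, A. Marsiglietti and J. Melbourne, \emph{Concentration inequalities for ultra log-concave distributions}, Studia Math. \textbf{265} (2022), 111--120.

\bibitem[BH86]{BH} J. Bokowski and E. Heil, \emph{Integral representations of quermassintegrals and Bonnesen-style inequalities}, Arch. Math. \textbf{47} (1986), 79--89.

\bibitem[BHJ92]{BHJ} A. D. Barbour, L. Holst and S. Janson, \emph{Poisson approximation}, Oxford University Press, 1992.

\bibitem[BL76]{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. \textbf{22} (1976), 366--389.

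\bibitem[BMM22]{BMM} S. G. Bobkov, A. Marsiglietti and J. Melbourne, \emph{Concentration functions and entropy bounds for discrete log-concave distributions}, Combin. Probab. Comput. \textbf{31} (2022), 54--72.

\bibitem[CDP96]{CDP} P. Cannarsa and G. Da Prato, \emph{Infinite-dimensional elliptic equations with H\"older-continuous coefficients}, Adv. Differential Equations \textbf{1} (1996), 425--452.

\bibitem[CGS11]{CGS} L. H. Y. Chen, L. Goldstein and Q.-M. Shao, \emph{Normal approximation by Stein's method}, Springer, 2011.

\bibitem[Cha09]{Cha} S. Chatterjee, \emph{Fluctuations of eigenvalues and second order Poincar\'e inequalities}, Probab. Theory Related Fields \textbf{143} (2009), 1--40.

\bibitem[CS10]{CS} M. Cule and R. Samworth, \emph{Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density}, Electron. J. Stat. \textbf{4} (2010), 254--270.

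\bibitem[DLU12]{DLU} F. Daly, C. Lef\`evre and S. Utev, \emph{Stein's method and stochastic orderings}, Adv. in Appl. Probab. \textbf{44} (2012), 343--372.

\bibitem[EL94]{EL} K. D. Elworthy and X.-M. Li, \emph{Formulae for the derivatives of heat semigroups}, J. Funct. Anal. \textbf{125} (1994), 252--286.

\bibitem[GN23]{GN} V. Garino and I. Nourdin, \emph{Total variation bound for Hadwiger's functional using Stein's method}, preprint, 2023.

\bibitem[GNP17]{GNP} L. Goldstein, I. Nourdin and G. Peccati, \emph{Gaussian phase transitions and conic intrinsic volumes: Steining the Steiner formula}, Ann. Appl. Probab. \textbf{27} (2017), 1--47.

\bibitem[Had75]{Had} H. Hadwiger, \emph{Das Wills'sche Funktional}, Monatsh. Math. \textbf{79} (1975), 213--221.

\bibitem[HS94]{HS} B. Helffer and J. Sj\"ostrand, \emph{On the correlation for Kac-like models in the convex case}, J. Stat. Phys. \textbf{74} (1994), 349--409.

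\bibitem[HSS20]{HSS} Q. Han, B. Sen and Y. Shen, \emph{High dimensional asymptotics of likelihood ratio tests in the Gaussian sequence model under convex constraints}, arXiv:2010.03145.

\bibitem[Kab26]{Kab} Z. Kabluchko, \emph{Central limit theorems for conic intrinsic volumes and Wiener chaos analysis of convex cones}, arXiv:2611.39126.

\bibitem[KMP26]{KMP} Z. Kabluchko, A. Marynych and J. Prochno, \emph{Intrinsic volumes of $\ell_p$-balls and a continuum of Maxwell--Poincar\'e--Borel laws for their curvature measures}, arXiv:2605.11995.

\bibitem[LMNPT20]{LMNPT} M. Lotz, M. B. McCoy, I. Nourdin, G. Peccati and J. A. Tropp, \emph{Concentration of the intrinsic volumes of a convex body}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2266, Springer, 2020, 139--167.

\bibitem[LT22]{LT} M. Lotz and J. A. Tropp, \emph{Sharp phase transitions in Euclidean integral geometry}, preprint, 2022.

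\bibitem[R\"ol07]{Rol} A. R\"ollin, \emph{Translated Poisson approximation using exchangeable pair couplings}, Ann. Appl. Probab. \textbf{17} (2007), 1596--1614.

\bibitem[Sch14]{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

\bibitem[She60]{She} G. C. Shephard, \emph{Inequalities between mixed volumes of convex sets}, Mathematika \textbf{7} (1960), 125--138.

\bibitem[SY89]{SY} J. R. Sangwine-Yager, \emph{The missing boundary of the Blaschke diagram}, Amer. Math. Monthly \textbf{96} (1989), 233--237.

\bibitem[Vit96]{Vit} R. A. Vitale, \emph{The Wills functional and Gaussian processes}, Ann. Probab. \textbf{24} (1996), 2172--2178.

\end{thebibliography}

\end{document}
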